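\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}\pagebreak[2]
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\pagebreak[1]\begin{center}{\em #1}\end{center}\nopagebreak}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Weak $n$-categories without coherence data}

Kapranov and Voevodsky \cite{KV} proposed to describe a homotopy type by a set of cells and the multiplication tables of their compositions, with the homotopy groups visible as classes of cells. Simpson \cite{S} proved that this is impossible for the $3$-type of $S^2$ if the tables obey the axioms of a strict $3$-category. The usual remedy is to enlarge the structure. One replaces some axioms by specified cells, which call for further specified cells, and so on. We show here that the structure does not have to be enlarged at all. The multiplication tables suffice for all homotopy types, and indeed for all weak $n$-categories. Only the scope of one axiom has to change.

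Keep the operations of a strict $n$-category, everywhere defined, strictly associative and strictly unital, and delete the Godement (interchange) relation. Ask instead for a moving lemma: a rectangular array of cells, on whose boundary the relation holds, can be replaced cell by cell with an equivalent array on which it holds exactly. We call the result a {\em generically strict} $n$-category. The moving lemma is a property, like the groupoid condition of \cite{KV}. No associators, unitors or interchangers are given, and morphisms are ordinary homomorphisms.

Our main result (Theorem \ref{main}) is that {\em generically strict $n$-categories have the same homotopy theory as Tamsamani's weak $n$-categories, and generically strict $n$-groupoids have the same homotopy theory as $n$-types}. The corresponding statements hold for $(\infty ,r)$-categories and for untruncated homotopy types. For $n\leq 2$, generically strict means strict, and we recover the strictification of bicategories. For $n\geq 3$ the Eckmann-Hilton argument is avoided because it applies the Godement relation to special arrays containing identities. These arrays must first be moved, and the argument then yields a braiding in place of an equation.

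There is a companion result (Theorem \ref{partial}). One may keep {\em all} the equations of a strict $n$-category, including the Godement relation, and let the compositions be partially defined, subject to the same moving lemma. The homotopy theory is again that of weak $n$-categories. Both theorems are close to being false: a small strengthening of either set of axioms already excludes $S^2$ (Proposition \ref{sharp}).

In the last section of \cite{S}, Simpson suggests that weakening a single law should be enough. He makes two conjectures for the case of the units, one about $n$-types and one about weak $n$-categories, and asks whether higher data must be specified along with the weakened law. We prove the analogues of both conjectures for the Godement relation, with no such data. We do not address his conjectures on weak units themselves.

For $n=3$, Gordon, Power and Street \cite{GPS} reduced the coherence data to a system of interchangers, and Joyal and Kock \cite{JK} modelled simply connected $3$-types with weak units. Paoli \cite{Paoli} made Tamsamani's connected $n$-groupoids strict in one direction. Henry \cite{Henry} obtained all homotopy types with weak units, composing only diagrams of regular shape. Chanavat and Hadzihasanovic \cite{CH} proved a semistrictification theorem of the same kind for their diagrammatic $(\infty ,r)$-categories. The strictly associative and unital theories of \cite{Dorn} and \cite{FRV} carry interchange cells and their higher analogues as part of the structure. The recent preprint \cite{OpenAI} proves the homotopy hypothesis for Grothendieck's $\infty$-groupoids, which carry a full system of coherence operations. Globular sets with binary compositions also occur in the definitions of Penon \cite{Penon} and Futia \cite{Futia}, accompanied by further data. To our knowledge there is no earlier model for $n\geq 3$ which uses only the operations of a strict $n$-category and has the naive notion of equivalence.

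The idea of replacing coherent operations by strict ones on configurations in general position is familiar from the partial algebras of Kriz and May \cite{KM} and the $A_{\infty}$-precategories of Kontsevich and Soibelman \cite{KS}. Our technical framework is the multisimplicial one of Tamsamani \cite{Tam} and Simpson \cite{HS,Book}. Sections 2 and 3 adapt known arguments in that framework to the moving condition. The main point comes in \S 4. There we adjoin arrays freely and determine all the instances of the Godement relation which hold in the result. It turns out that the unwanted composites do not change the homotopy type of the nerve (Proposition \ref{key}).

\numero{Generically strict $n$-categories}

We identify a cell with its iterated identities, and write compositions in diagrammatic order.

\begin{definition}
\label{loose}
A {\em loose $\infty$-category} is a set $A$ with, for each $i\geq 0$, maps $s_i,t_i:A\to A$ and an operation $a\ast_ib$, defined exactly when $t_ia=s_ib$, such that:
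\begin{itemize}
\item[(L1)] For each $i$ these make $A$ the set of arrows of a category. Its identity arrows are called {\em $i$-cells} and form a subset $A_i$. We have $A=\bigcup_iA_i$.
\item[(L2)] For $i<j$ and $d,d'\in\{s,t\}$ we have $d_id'_j=d_i=d'_jd_i$.
\item[(L3)] For $i<j$ and $d\in\{s,t\}$ we have $d_j(a\ast_ib)=d_ja\ast_id_jb$.
\end{itemize}
It is a {\em loose $n$-category} if $A=A_n$. Morphisms are the maps preserving all the $s_i$, $t_i$ and $\ast_i$.
\end{definition}

A strict $n$-category is the same thing as a loose one in which the Godement relation
$$
(a\ast_ib)\ast_j(c\ast_id)=(a\ast_jc)\ast_i(b\ast_jd)\qquad (i\neq j)
$$
holds whenever both sides are defined.

Two $k$-cells are {\em parallel} if $k=0$ or if they have the same $s_{k-1}$ and $t_{k-1}$. For $k$-cells $a,b$ we write $u:a\to b$ if $u$ is a $(k+1)$-cell with $s_ku=a$ and $t_ku=b$. We write $1_a$ for $a$ considered as a $(k+1)$-cell.

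Fix an integer $r\geq 0$, the dimension above which cells are to be invertible. We define a relation $a\sim b$ between parallel $k$-cells. For $k\geq r$ it means that there is a cell $a\to b$. For $k<r$ it means, by descending induction, that there are $u,u':a\to b$ and $v:b\to a$ with $u\ast_kv\sim 1_a$ and $v\ast_ku'\sim 1_b$.

A {\em shape} of length $k$ is a sequence $M=(p_0,\ldots ,p_{k-1})$ of positive integers. An {\em array} of shape $M$ is a family of $k$-cells $a_c$, indexed by $c\in\prod_i\{1,\ldots ,p_i\}$, such that $t_ia_c=s_ia_{c'}$ whenever $c'$ is the successor of $c$ in direction $i$. One composes an array by cutting it in two in some direction $i$, composing the two halves, and joining the results by $\ast_i$. The array is {\em exact} if, for each rectangular subarray, all the ways of doing this are defined and give the same cell. The {\em layers} of the array are the $p_{k-1}+1$ arrays of shape $(p_0,\ldots ,p_{k-2})$ formed by the cells $s_{k-1}a_c$ and $t_{k-1}a_c$. For $k=1$ the layers are single objects, and count as exact.

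\begin{definition}
\label{generic}
Let $r\leq n\leq\infty$. A loose $n$-category is a {\em generically strict $(n,r)$-category} if it satisfies the following two conditions.
\begin{itemize}
\item[(I)] If $k\geq r$ and $v:a\to b$ is a $(k+1)$-cell, there is $u:b\to a$ with $u\ast_kv\sim 1_b$.
\item[(M)] For every array $(a_c)$ with exact layers there is an exact array $(a'_c)$ with $a'_c\sim a_c$ for all $c$.
\end{itemize}
For $r=n$ we speak of a generically strict $n$-category, and for $r=0$ of a generically strict $n$-groupoid.

A morphism $g:A\to B$ is an {\em equivalence} if every object of $B$ is related by $\sim$ to the image of an object of $A$ and, for all parallel cells $a,b$ of $A$, every cell $ga\to gb$ is related by $\sim$ to the image of a cell $a\to b$.
\end{definition}

Strict $n$-categories satisfy (M) trivially. For them, and for $r=0$, condition (I) and the notion of equivalence are those of Kapranov and Voevodsky, in the forms I(3) and III(c) of \cite[Theorem 2.1]{S}. We also define homotopy groups as they do. The set $\pi_0(A)$ consists of the classes of objects, and $\pi_k(A,x)$ consists of the classes of $k$-cells $a$ with $s_{k-1}a=t_{k-1}a=x$, with the group law $\ast_{k-1}$.

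By a {\em weak $(n,r)$-category} we mean a Segal $r$-category (see \S 3) whose constituent simplicial sets are $(n-r)$-truncated. For $r=0$ these are the $n$-types. For $r=n$, replacing each simplicial set by its $\pi_0$ identifies their homotopy theory with that of Tamsamani's $n$-categories. For $n=\infty$ they form one of the standard, mutually equivalent, models of $(\infty ,r)$-categories \cite{BSP}.

\begin{theorem}
\label{main}
Let $0\leq r\leq n\leq\infty$ with $r$ finite. There is a functor $\Re$ from generically strict $(n,r)$-categories to weak $(n,r)$-categories, which preserves and reflects equivalences. There is also an equivalence-preserving functor in the other direction, such that both composites are joined to the identity by zigzags of natural equivalences. Thus $\Re$ induces an equivalence of localizations, both ordinary and simplicial.

For $r=0$ there are natural isomorphisms $\pi_k(A,x)\cong\pi_k(\Re A,x)$.
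\end{theorem}

The last sentence says that $\Re$ is a realization functor in the sense of \cite[Definition 3.1]{S}. The proof is completed in \S 4.

\numero{The moving condition}

We use the category $\Theta$ of \cite{HS,Book}. Its objects are the shapes, including the empty one, thought of as extended by zeros. A morphism from $L=(q_i)$ to $M=(p_i)$ is a sequence of order-preserving maps $\alpha_i:[q_i]\to [p_i]$. Two sequences are identified if they agree up to and including their first constant term. A {\em precat} is a presheaf $X$ on $\Theta$, and $h_M$ is the precat represented by $M$. The {\em $k$-cells} of $X$ are the elements of $X_{1^k}$, where $1^k=(1,\ldots ,1)$.

Let $M$ have length $k$. A {\em box} $\beta$ in $M$ is a family of pairs $u_i\leq v_i$ in $[p_i]$, for $i<k$. It is {\em flat in direction $i$} if $u_i=v_i$, and {\em solid} if it is flat in no direction. It is a {\em unit box} if $v_i=u_i+1$ for all $i$; we reserve the letter $c$ for unit boxes. A box gives a morphism $1^k\to M$, so an element $x\in X_M$ has a $k$-cell $x_{\beta}$ for each box. For $z\in X_{(1^k,p)}$ we write these cells as $z_{uv}$, with $0\leq u\leq v\leq p$.

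The {\em boundary} $\partial h_M\subset h_M$ consists of the $\alpha$ such that $\alpha_i$ is constant for some $i<k$. A map $\partial h_{(M,p)}\to X$ amounts to $p+1$ elements of $X_M$ having the same restriction to $\partial h_M$. The {\em spine} $\Sp_M\subset h_M$ is the union of $\partial h_M$ and the unit boxes. A map $\Sp_M\to X$ amounts to a map $b:\partial h_M\to X$ together with, for each unit box $c$, a $k$-cell having the boundary $b_c$ prescribed by $b$.

\subnumero{The nerve}

Let $A$ be a loose $\infty$-category. Define $(NA)_M$ to be the set of functions $\varphi$ from the boxes of $M$ to $A_k$ which are functorial in each variable separately. That is, when the other coordinates are fixed, $(u_i,v_i)\mapsto\varphi (\beta )$ is a functor from $[p_i]$ to the category $(A,\ast_i)$. If $\beta$ is flat in direction $i$ then $\varphi (\beta )$ is an $i$-cell, hence an identity for $\ast_j$ when $j>i$, and so it is independent of the later coordinates. Therefore $NA$ is a precat. Its $k$-cells are those of $A$.

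The values of $\varphi$ on the unit boxes form an exact array, and they determine $\varphi$. Conversely, an exact array defines $\varphi$ on solid boxes by composition. On a box whose first flat direction is $i$, it defines $\varphi$ as $s_i$ or $t_i$ of the value on an adjacent solid box. By (L2) and (L3) this is well defined and separately functorial. Thus $(NA)_M$ is the set of exact arrays of shape $M$, and a map $\Sp_M\to NA$ is an array with exact layers. In particular, every $\ast_i$-composable string of $k$-cells, $i<k$, is an element of $NA$ of shape $(1^i,p,1^{k-1-i})$.

\subnumero{Admissible precats}

We now transcribe Definition \ref{generic} for an arbitrary precat $X$. For parallel $k$-cells with $k\geq r$, we write $a\sim b$ if there is a cell $a\to b$. For $k<r$, we write $a\sim b$ if there is $z\in X_{(1^k,3)}$ with boundary $(a,b,a,b)$ such that $z_{02}\sim 1_a$ and $z_{13}\sim 1_b$. Morphisms of precats preserve $\sim$.

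A morphism $g:Y\to Z$ is {\em full} if the following holds for every shape $M$, including the empty one. Given $b:\partial h_M\to Y$ and cells $z_c$ of $Z$ with boundaries $g(b_c)$, there is $y\in Y_M$ extending $b$ with $g(y_c)\sim z_c$ for all $c$.

We say that $X$ is {\em $r$-admissible}, or just admissible, if:
\begin{itemize}
\item[(I)] for $k\geq r$ and each $(k+1)$-cell $v:a\to b$, there is $z\in X_{(1^k,2)}$ with boundary $(b,a,b)$ such that $z_{12}\sim v$ and $z_{02}\sim 1_b$;
\item[(M)] the identity of $X$ is full.
\end{itemize}

\begin{lemma}
\label{hocat}
Let $X$ be admissible and $k\geq 0$.
\begin{itemize}
\item[(a)] The relation $\sim$ on $k$-cells is an equivalence relation.
\item[(b)] Let $M$ have length $k$. If $x,y\in X_M$ have the same boundary and $x_c\sim y_c$ for all unit boxes, then $x_{\beta}\sim y_{\beta}$ for all solid boxes.
\item[(c)] The $k$-cells and the classes of $(k+1)$-cells form a category $H_k(X)$, in which $z_{02}$ is the composite of $z_{01}$ and $z_{12}$ for all $z\in X_{(1^k,2)}$. We have $a\sim b$ if and only if $a$ and $b$ are isomorphic in $H_k(X)$. For $k\geq r$ this category is a groupoid.
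\end{itemize}
\end{lemma}
{\em Proof:}
Suppose first that $k\geq r$. The relation is reflexive, it is symmetric by (I), and it is transitive by (M) for the shape $(1^k,2)$. For (b), choose cells $x_c\to y_c$ and apply (M) to the shape $(M,1)$ with boundary $(x,y)$. The resulting element contains a cell $x_{\beta}\to y_{\beta}$.

For any $k$, statements (a) and (b) in dimension $k+1$ imply (c) in dimension $k$. Indeed, composites exist by (M) for $(1^k,2)$ and are unique by (b). They are associative by (M) for $(1^k,3)$, and degenerate elements give the unit laws. If $k\geq r$ then every arrow has a one-sided inverse by (I), so we have a groupoid. If $k<r$, a witness for $a\sim b$ exhibits an arrow $b\to a$ with inverses on both sides. Conversely, given an isomorphism $u:a\to b$, we obtain a witness by applying (M) to representatives of $(u,u^{-1},u)$.

It remains to prove (a) and (b) for $k<r$, by descending induction. Statement (a) follows from (c). For (b), choose isomorphisms $u_c:x_c\to y_c$. Apply (M) to the shape $(M,3)$, with boundary $(x,y,x,y)$ and cells representing $(u_c,u_c^{-1},u_c)$. Call the result $z$. Its restriction to the edge $02$ in the last direction is an element of $X_{(M,1)}$. This has the same boundary as the degenerate element on $x$, and equivalent unit cells. By (b) in dimension $k+1$ we get $z_{(\beta ,02)}\sim 1_{x_{\beta}}$. In the same way $z_{(\beta ,13)}\sim 1_{y_{\beta}}$. So the restriction of $z$ to $\beta$ witnesses $x_{\beta}\sim y_{\beta}$.
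\eop

In particular, a loose $\infty$-category is generically strict if and only if its nerve is admissible. The only difference is that the second form of (I) allows $v$ to be moved, and by (c) this is immaterial.

\begin{lemma}
\label{reflect}
Let $g:Y\to Z$ be a morphism with $Z$ admissible.
\begin{itemize}
\item[(a)] If $g$ is full, then $ga\sim gb$ implies $a\sim b$ for parallel cells $a,b$, and $Y$ is admissible.
\item[(b)] If $Y$ is admissible and the condition of fullness holds for the shapes $1^k$, then $g$ is full.
\end{itemize}
\end{lemma}
{\em Proof:}
Let $g$ be full and let $a,b$ be parallel $k$-cells with $ga\sim gb$. For $k\geq r$, fullness for $1^{k+1}$ gives $a\sim b$. For $k<r$, take an isomorphism $u:ga\to gb$ in $H_k(Z)$ and apply fullness to the boundary $(a,b,a,b)$ and the cells $(u,u^{-1},u)$. The resulting $y$ has $g(y_{02})\sim 1_{ga}$ and $g(y_{13})\sim 1_{gb}$. By descending induction it witnesses $a\sim b$.

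Condition (M) for $Y$ now follows by applying fullness to the images of the given cells. Condition (I) follows by applying it to the boundary $(b,a,b)$ and the cells $((gv)^{-1},gv)$. For (b), first lift the cells $z_c$ separately, and then apply (M) in $Y$.
\eop

By (b), a morphism $g$ of generically strict categories is an equivalence exactly when $Ng$ is full.

Write $X_{p/}$ for the precat $L\mapsto X_{(p,L)}$; for $p=0$ this is the constant set of objects. It is the disjoint union of precats $X(x_0,\ldots ,x_p)$ indexed by sequences of objects. Put $r'=\max (r-1,0)$.

\begin{corollary}
\label{segalmaps}
If $X$ is $r$-admissible, then each $X(x_0,\ldots ,x_p)$ is $r'$-admissible, and the Segal map
$$
X(x_0,\ldots ,x_p)\longrightarrow X(x_0,x_1)\times\cdots\times X(x_{p-1},x_p)
$$
is full.
\end{corollary}
{\em Proof:}
The conditions for $X(x,y)$ are among those for $X$, and a finite product of admissible precats is admissible. Fullness of the Segal map for the shape $L$ is condition (M) for $X$ and the shape $(p,L)$. Now apply Lemma \ref{reflect}(a).
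\eop

\numero{Realization functors}

Let $\Mm_0$ be the model category of simplicial sets. For $r\geq 1$, let $\Mm_r$ be the category of simplicial objects $C$ in $\Mm_{r-1}$ such that $C_0$ is a discrete set. Every simplicial set is a {\em Segal $0$-category}. An object $C\in\Mm_r$ is a {\em Segal $r$-category} if the $C_p$ are Segal $(r-1)$-categories and the Segal maps are weak equivalences. Its homotopy category has $C_0$ as set of objects. The arrows from $x$ to $y$ are the isomorphism classes in the homotopy category of $C(x,y)$, or the components of $C(x,y)$ if $r=1$.

For a simplicial set $K$ and $B\in\Mm_{r-1}$, define $K[B]\in\Mm_r$ by
$$
K[B]_p=(K_p\times B)\amalg_{K_0\times B}K_0.
$$
A map $\Delta^p[B]\to C$ is a sequence of objects together with a map $B\to C(x_0,\ldots ,x_p)$. Let $\Sigma^p\subset\Delta^p$ be the union of the edges $(i-1,i)$. We use the following result, from \cite[\S 2]{HS}, with complete proofs in \cite[Parts III and IV]{Book}.

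\begin{theorem}
\label{model}
For $r\geq 1$ there is a combinatorial model structure on $\Mm_r$ with the following properties.
\begin{itemize}
\item[(1)] The cofibrations are the monomorphisms, and fibrant objects are Segal $r$-categories.
\item[(2)] A map of Segal $r$-categories is a weak equivalence if and only if it is a weak equivalence on each $C(x,y)$ and is essentially surjective on homotopy categories.
\item[(3)] A map which is bijective on objects and is a weak equivalence on each $C_p$ is a weak equivalence. So is each map $\Sigma^p[B]\to\Delta^p[B]$.
\end{itemize}
\end{theorem}

We fix a functorial fibrant replacement $C\to RC$ by trivial cofibrations. All objects are cofibrant, so the gluing lemma applies to pushouts along monomorphisms.

The realization of a precat $X$ in $\Mm_0$ is its diagonal. The $q$-simplices of the diagonal are the colimit over $k$ of the sets $X_{(q,\ldots ,q)}$, with $k$ entries. For $r\geq 1$, the realization in $\Mm_r$ is the simplicial object whose $p$-th term is the realization of $X_{p/}$ in $\Mm_{r-1}$. We write $|X|$ in all cases. This functor preserves colimits and finite limits. It has a right adjoint $\Pi$, and for $r\geq 1$ we have $(\Pi C)_{p/}=\Pi (C_p)$. For a loose $\infty$-category we put
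$$
\Re A=|NA|.
$$

Call a monomorphism of precats {\em anodyne} if its realization in $\Mm_r$ is a weak equivalence. Anodyne maps are stable under pushout and transfinite composition.

The formula for $K[B]$ also makes sense for a precat $B$, and gives a precat. For $r\geq 1$ we have $|K[B]|=K[|B|]$, and for $r=0$ we take the diagonal of the right side. Hence $\Sigma^p[B]\to\Delta^p[B]$ is anodyne, and $K[-]$ takes maps which are anodyne for $r'$ to maps which are anodyne for $r$. For $r\geq 1$ these two facts follow from \ref{model}(3). For $r=0$ they follow from the gluing lemma.

\begin{lemma}
\label{spine}
The inclusion $\Sp_M\to h_M$ is anodyne. If $C\in\Mm_r$ is fibrant then $\Pi C$ is admissible.
\end{lemma}
{\em Proof:}
We use induction on the length, for all $r$ at once. The empty shape is trivial. For $M=(p,L)$ we have
$$
h_M=\Delta^p[h_L],\qquad \Sp_M=\Sigma^p[\Sp_L]\cup\Delta^p[\partial h_L].
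$$
The inclusion of $\Sigma^p[\Sp_L]$ in $h_M$ is anodyne, since it factors through $\Sigma^p[h_L]$ by two anodyne maps. Its inclusion in $\Sp_M$ is a pushout of $\Sigma^p[\partial h_L]\to\Delta^p[\partial h_L]$, so is anodyne too. The first assertion follows.

If $C$ is fibrant, maps into $\Pi C$ extend along anodyne maps. This gives (M), without moving any cells. For (I), start from the horn inclusion $\Lambda^2_2[\ast ]\to\Delta^2[\ast ]$, which is anodyne for $r=0$, and apply $\Delta^1[-]$ to it $k\geq r$ times. The result is anodyne for $r$. Extend along it the map given by $v$ on the edge $12$ and by $1_b$ on the edge $02$.
\eop

Let $X$ be $0$-admissible. Let $\pi_0(X)$ be the set of classes of objects. For $k\geq 1$, let $\pi_k(X,x)$ be the automorphism group in $H_{k-1}(X)$ of the iterated identity of $x$. The realization of $h_{1^k}/\partial h_{1^k}$ is the cube $(\Delta^1)^k$ with its boundary collapsed, so a $k$-cell with trivial boundary defines a sphere in $|X|$. A $(k+1)$-cell between two of these defines a based homotopy. We obtain natural maps
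$$
\zeta_k:\pi_k(X,x)\longrightarrow\pi_k(|X|,x).
$$
The map $\zeta_{k+1}$ for $X$ is the map $\zeta_k$ for $X(x,x)$, followed by the map induced by $|X(x,x)|\to\Omega_x|X|$. Since $\zeta_1$ is visibly a homomorphism, so are all the $\zeta_k$ with $k\geq 1$.

For Tamsamani's $n$-groupoids, part (a) of the next statement is proved in \cite{Tam}.

\begin{proposition}
\label{realize}
Let $X$ be $r$-admissible.
\begin{itemize}
\item[(a)] If $r=0$, the $\zeta_k$ are bijective, and $|X(x,y)|$ is naturally weakly equivalent to the space of paths from $x$ to $y$ in $|X|$.
\item[(b)] If $r\geq 1$, then $|X|$ is a Segal $r$-category with homotopy category $H_0(X)$.
\item[(c)] A morphism between admissible precats is full if and only if its realization is a weak equivalence.
\item[(d)] If $C$ is fibrant then $|\Pi C|\to C$ is a weak equivalence. Hence $\Pi$ takes weak equivalences between fibrant objects to full morphisms.
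\end{itemize}
\end{proposition}
{\em Proof:}
We start with $r=0$, and use two standard facts. The first is Segal's theorem: if $Z$ is a Segal $1$-category whose homotopy category is a groupoid, then $Z(x,y)$ maps by a weak equivalence to the space of paths from $x$ to $y$ in the diagonal of $Z$. See \cite[Proposition 1.5]{Segal} for one object and \cite[Corollary 6.1.3.20]{Lurie} in general. The second is that a map of simplicial spaces which is $(m-p)$-connected in each degree $p$ has an $m$-connected realization \cite[Lemma 2.4]{ERW}.

Clearly $\zeta_0$ is bijective. Suppose that $\zeta_j$ is bijective for $j\leq k$, for all $0$-admissible precats. Put $Z_p=|X_{p/}|$, so that the diagonal of $Z$ is $|X|$. A full morphism of $0$-admissible precats is bijective on every $\pi_j$, by Lemma \ref{reflect}(a). So by Corollary \ref{segalmaps} and the inductive hypothesis, the Segal maps of $Z$ are bijective on $\pi_j$ for $j\leq k$, at all base points.

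Let $Z'$ be obtained from $Z$ by applying the $k$-th Postnikov truncation in each degree. It is a Segal $1$-category, and its homotopy category is the groupoid $H_0(X)$. The map $Z\to Z'$ is bijective in degree $0$ and $(k+1)$-connected in the other degrees. Its diagonal is therefore $(k+2)$-connected. By Segal's theorem for $Z'$, the natural map
$$
\pi_k(|X(x,x)|,1_x)\longrightarrow\pi_{k+1}(|X|,x)
$$
is bijective. The inductive hypothesis for $X(x,x)$ now shows that $\zeta_{k+1}$ is bijective. Knowing this for all $k$, we see that $Z$ is itself a Segal $1$-category, and Segal's theorem gives the rest of (a).

It follows that a full morphism has a weak equivalence as its realization. Conversely, if $|g|$ is a weak equivalence, then $g$ is surjective on classes of objects, and by (a) it induces weak equivalences on all the $|X(x,y)|$. Iterating gives fullness for all the shapes $1^k$, which suffices by Lemma \ref{reflect}(b). This proves (c) for $r=0$. If $C$ is a Kan complex, then $\pi_k(\Pi C,x)$ is by definition the set of based homotopy classes of maps from the collapsed cube to $C$. So (d) follows from (a).

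Now let $r\geq 1$, and assume the proposition for $r-1$. Corollary \ref{segalmaps} gives (b). By Lemma \ref{reflect}(b), a morphism is full if and only if it is essentially surjective on $H_0$ and full on each $X(x,y)$. So \ref{model}(2) gives (c). Finally, if $C$ is fibrant then so is each $C(x_0,\ldots ,x_p)$, because $\Delta^p[-]$ preserves trivial cofibrations. Hence (d) follows from the inductive hypothesis and \ref{model}(3).
\eop

\numero{Existence of generically strict models}

We build loose categories by adjoining exact arrays freely, in order of dimension. Let $A$ be a loose $(k-1)$-category, empty if $k=0$. Suppose given a family of {\em generators} $g$, each with a shape $M_g$ of length $k$ and a boundary $b_g:\partial h_{M_g}\to NA$. Let $A'$ be the universal loose $\infty$-category under $A$ equipped with elements $g\in (NA')_{M_g}$ extending the $b_g$. We construct it explicitly below. We can also attach the generators in the category of precats, obtaining
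$$
P=NA\amalg_{\coprod_g\partial h_{M_g}}\coprod_gh_{M_g}\ \longrightarrow\ NA'.
$$

A loose $\infty$-category is {\em cellular} if it is presented as the result of such attachments for $k=0,1,2,\ldots$, starting from the empty set. A {\em cellular morphism} is one which takes generators to generators.

The loose category $A'$ has many more cells than $P$, because all composites have to exist. The following proposition says that these cells are harmless.

\begin{proposition}
\label{key}
In the above situation, suppose that $A$ is cellular.
\begin{itemize}
\item[(a)] We have $A'=A'_k$ and $A'_{k-1}=A$.
\item[(b)] The map $P\to NA'$ is injective, and it is anodyne for every $r$.
\item[(c)] Suppose that $B\subset A$ is cellular on a subfamily of the generators of $A$, and that $B'$ is obtained from $B$ by attaching some of the new generators. Let $P_B$ be the corresponding precat. Then $B'\to A'$ is injective and $NB'\cap P=P_B$.
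\end{itemize}
\end{proposition}

In case (c), the map $P\to P\cup NB'$ is a pushout of the anodyne map $P_B\to NB'$. Comparing with (b), we find that
$$
P\cup NB'\longrightarrow NA'\quad\mbox{is anodyne.}\eqno (\ast )
$$

\subnumero{Proof of Theorem \ref{main} using Proposition \ref{key}}

Suppose first that $n=\infty$. By Proposition \ref{realize}, the functor $\Re$ takes generically strict $(\infty ,r)$-categories to Segal $r$-categories, preserves and reflects equivalences, and gives the right homotopy groups. We have to construct an inverse.

Consider triples $(B,C,f)$, where $B$ is cellular, $C\in\Mm_r$ and $f:\Re B\to C$. Morphisms of triples are required to be cellular on $B$. We construct a cellular $T=T(B,C,f)$ containing $B$, one dimension at a time. Along with $T_k$ we construct a fibrant object $C^k$, a trivial cofibration $C^{k-1}\to C^k$, and a map $f^k:NT_k\to\Pi C^k$. The map $f^k$ will be compatible with $f^{k-1}$ on $NT_{k-1}$ and with $f$ on $NB_k$.

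Start with $T_{-1}=\emptyset$ and $C^{-1}=RC$. To obtain $T_k$, attach to $T_{k-1}$ the $k$-dimensional generators of $B$, and in addition one generator for each triple $(M,b,x)$ such that
$$
M\mbox{ has length }k,\qquad b:\partial h_M\to NT_{k-1},\qquad x\in (\Pi C^{k-1})_M\mbox{ extends }f^{k-1}b.
$$
Let $P$ be the precat associated with this attachment. The maps $f^{k-1}$ and $f$, together with the elements $x$, define a map $|P\cup NB_k|\to C^{k-1}$. Put
$$
C^k=R\left( C^{k-1}\amalg_{|P\cup NB_k|}|NT_k|\right) ,
$$
with the evident map $f^k$. By $(\ast )$, the map $C^{k-1}\to C^k$ is a trivial cofibration. Finally let $T=\bigcup_kT_k$, and let $C'$ be the fibrant replacement of $\bigcup_kC^k$. No choices were made, so the diagram
$$
\Re T\longrightarrow C'\longleftarrow C
$$
is functorial in the triple. Its right arrow is a weak equivalence.

We claim that $NT\to\Pi C'$ is full. Let $M$ have length $k$, and suppose given $b:\partial h_M\to NT$ and cells $z_c$ of $\Pi C'$ with the corresponding boundaries. The map $b$ lands in $NT_{k-1}$. By Proposition \ref{realize}(d) the map $\Pi C^{k-1}\to\Pi C'$ is full. So there is $x\in (\Pi C^{k-1})_M$ extending $f^{k-1}b$ whose unit cells become equivalent to the $z_c$. The generator $(M,b,x)$ is the required element of $NT$.

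By Lemmas \ref{spine} and \ref{reflect}(a), $T$ is therefore generically strict. By Proposition \ref{realize}(c) and (d), the map $\Re T\to C'$ is a weak equivalence. Now put
$$
S(C)=T(\emptyset ,C,\emptyset ).
$$
We have natural weak equivalences $\Re S(C)\to C'\leftarrow C$. In particular $S$ preserves equivalences.

For the other composite, let $A$ be generically strict. Construct a cellular $Q$ with a morphism $\varepsilon :Q\to A$ as follows. In dimension $k$, attach one generator for each $(M,b,x)$ with $b:\partial h_M\to NQ_{k-1}$ and with $x\in (NA)_M$ extending $\varepsilon b$, and send this generator to $x$. Condition (M) for $A$ shows that $N\varepsilon$ is full. So $Q$ is generically strict and $\varepsilon$ is an equivalence. We obtain a natural diagram
$$
S(\Re A)\longrightarrow T(Q,\Re A,\Re\varepsilon )\longleftarrow Q\longrightarrow A.
$$
The realizations of all four terms map compatibly, by weak equivalences, to the object $C'$ of the triple $(Q,\Re A,\Re\varepsilon )$. Thus all three arrows are equivalences. This finishes the case $n=\infty$.

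Now let $n$ be finite. Suppose that $A=A_n$ is generically strict. By Corollary \ref{segalmaps}, the simplicial sets making up $\Re A$ are disjoint unions of realizations of $0$-admissible precats. These precats have only identity cells above dimension $n-r$. So $\Re A$ is a weak $(n,r)$-category, by Proposition \ref{realize}(a).

Conversely, let $A$ be a generically strict $(\infty ,r)$-category such that $\Re A$ is a weak $(n,r)$-category. It suffices to give a natural equivalence from $A$ to a generically strict $(n,r)$-category. Put $\tau A=A_n/\!\sim$, where $\sim$ is the relation on $n$-cells. This identifies no two distinct $(n-1)$-cells. The operations $\ast_i$ for $i<n$ descend to $\tau A$, because one can compose the $(n+1)$-cells which witness $\sim$. So $\tau A$ is a loose $n$-category, and
$$
q:A\to\tau A,\qquad q(a)=[s_na]=[t_na]
$$
is a morphism. For cells and arrays of dimension at most $n$, conditions (I) and (M) for $\tau A$ follow from those for $A$ by choosing representatives. In higher dimensions they are trivial.

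Every cell of $\tau A$ of dimension at most $n$ lifts to $A$ with the given boundary. To see that $q$ is an equivalence, it remains to join by a cell any two parallel $m$-cells with the same image, for $m\geq n$. For $m=n$ this is the definition of $\tau A$. For $m>n$, Proposition \ref{realize}(a) identifies the classes of $m$-cells having a given boundary with the components of an $(m-r)$-fold iterated path space in an $(n-r)$-truncated space. There is at most one such component. This completes the proof.
\eop

\subnumero{Proof of Proposition \ref{key}}

If $x=a\ast_ib$, we call $a$ and $b$ {\em factors} of $x$. We prove the proposition by induction on $k$, together with two further assertions about cellular loose categories.
\begin{itemize}
\item Each category $(A,\ast_i)$ is the free category on a graph. We call its edges the {\em $i$-letters}, and the path which represents a cell is the {\em $i$-spelling} of that cell. The inclusions in (c) preserve letters.
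\item A factor of a $j$-cell is a $j$-cell.
\end{itemize}
For $k=0$, the loose category $A'$ is the set of generators and there is nothing to prove. Let $k\geq 1$.

\medskip

\noindent {\bf Construction of $A'$.}
There are three kinds of cells. The {\em old cells} are those of $A$. The {\em blocks} are the pairs $(g,\beta )$, where $\beta$ is a solid box of $M_g$. For $j<k$, the $j$-source and $j$-target of a block are the values of $b_g$ on the two faces of $\beta$ in direction $j$. The $i$-spelling of a block is the sequence of its slices of width one in direction $i$.

The cells of the third kind are the {\em $i$-words}, for $i<k$. They are defined inductively, at the same time as the letters, by two rules.
\begin{itemize}
\item An $i$-letter is an $i$-letter of $A$, or a block of width one in direction $i$, or a $j$-word with $j\neq i$. An $i$-letter $x$ is considered as an edge from $s_ix$ to $t_ix$.
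\item An $i$-word is a path $w=x_1\cdots x_{\ell}$ of $i$-letters, with $\ell\geq 2$, which is not the $i$-spelling of an old cell or of a block. The index $i$ is part of the word.
\end{itemize}
For such a word put $s_jw=s_jx_1$ and $t_jw=t_jx_{\ell}$ when $j\leq i$. When $i<j<k$ and $d\in\{s,t\}$, put
$$
d_jw=d_jx_1\ast_i\cdots\ast_id_jx_{\ell},
$$
the composite being taken in $A$. For $j\geq k$, the maps $s_j$ and $t_j$ are the identity of $A'$.

For each $i<k$, every cell now has an $i$-spelling, and by construction spelling is a bijection from $A'$ to the set of paths of $i$-letters. Define $\ast_i$ by concatenation. Then (L1) holds, and (L2) follows by induction on words from the axioms for $A$. The displayed formula for $d_j$ holds for the $i$-spelling of every cell: for old cells by (L3) in $A$, and for blocks by the functoriality of $b_g$. This gives (L3).

The blocks of $g$ and the values of $b_g$ make up an element $g\in (NA')_{M_g}$. Suppose given a morphism from $A$ to a loose $\infty$-category, together with elements of its nerve extending the images of the $b_g$. These prescribe the images of the old cells and the blocks. Sending each word to the composite of the images of its letters gives the unique extension to $A'$. So $A'$ has the universal property.

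Statement (a) is now clear, and so is freeness. Factors of old cells are old, which gives the assertion on factors. In the situation of (c), a word of $B'$ remains a word of $A'$. Indeed, a path of letters of $B'$ which spells an old cell of $A'$ is a path in $B$, and one which spells a block consists of slices of a generator of $B'$. So $B'\to A'$ is injective, and it preserves letters and the three kinds of cells.

\medskip

\noindent {\bf The exact arrays of $A'$.}
Let $\varphi\in (NA')_L$, with $L=(q_j)$. Since $A'=A'_k$, the function $\varphi$ does not depend on the coordinates $j\geq k$, and we ignore them. The {\em total value} of $\varphi$ is its value on the largest box. A {\em slab} in direction $j$ is a box whose other coordinates are as large as possible.

We can shrink the largest box to any given box one coordinate at a time, in any order. So the value of $\varphi$ on a box is an iterated factor of the total value, and also of the value on each slab containing that box. In particular:
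\begin{quote}
$(\dagger )$ If the value on a slab in direction $j$ is a $j$-cell, then so is the value on every box with the same $j$-th coordinate.
\end{quote}
There are three cases.

{\em Case 1: the total value is old.} Then all the values are old, and $\varphi\in NA$.

{\em Case 2: the total value is a block $(g,\beta )$.} We show that $\varphi =\alpha^{\ast}g$ for a unique $\alpha :L\to M_g$. The slabs in direction $j$ give a factorization of the $j$-spelling of the block. So there is a unique order-preserving map $\alpha_j:[q_j]\to [p_j]$, taking $(0,q_j)$ to the $j$-th coordinate of $\beta$, which describes this factorization. These maps are nonconstant. They define $\alpha$, and $\varphi$ agrees with $\alpha^{\ast}g$ on all slabs.

Each value of $\varphi$ is a block of $g$ or an old cell. Let the {\em content} of a block be the set of unit boxes of its generator which it contains, and let the content of an old cell be empty. A block is determined by its content. When a block or an old cell is factored, its content is the disjoint union of the contents of the factors.

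For a box $\gamma$ of $L$, the content of $\varphi (\gamma )$ is contained in the content of the value on each slab containing $\gamma$. So it is contained in the set of unit boxes of $\alpha\gamma$. As $\gamma$ runs through the unit boxes of $L$, both families of sets partition the content of $(g,\beta )$. Hence they are equal, first for unit boxes and then for all boxes. Thus $\varphi (\gamma )=(g,\alpha\gamma )$ whenever $\alpha\gamma$ is solid.

For the remaining boxes we use induction on the number of directions in which $\alpha\gamma$ is flat. Let $j$ be such a direction, and let $(u,v)$ be the $j$-th coordinate of $\gamma$. By $(\dagger )$, the value $\varphi (\gamma )$ is a $j$-cell. Since $\alpha_j$ is nonconstant, it is nonconstant on $[0,u]$ or on $[v,q_j]$. In the first case, let $\gamma'$ be $\gamma$ with $(u,v)$ replaced by $(0,u)$. Then $\varphi (\gamma )=t_j\varphi (\gamma')$, and the same equation holds for $\alpha^{\ast}g$. As $\alpha\gamma'$ has fewer flat directions, the two functions agree on $\gamma$. The second case is symmetric, using $s_j$.

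Cases 1 and 2 show that $P\to NA'$ is injective, and that its image consists of the elements whose total value is not a word. This also finishes the proof of (c).

{\em Case 3: the total value is an $i$-word $w=x_1\cdots x_{\ell}$.} Let
$$
E=(1^i,\ell ,1^{k-1-i}),
$$
and let $e_w\in (NA')_E$ be the string $(x_1,\ldots ,x_{\ell})$. For $j\neq i$ the word $w$ is a $j$-letter. So all but one of the slabs of width one in direction $j$ have $j$-cells as values. By $(\dagger )$, the function $\varphi$ factors in that direction through a unique surjection $\alpha_j:[q_j]\to [1]$. What remains is a factorization of $w$ in the free category $(A',\ast_i)$. It corresponds to a unique map $\alpha_i:[q_i]\to [\ell ]$ preserving the end points.

So the elements with total value $w$ are exactly the $\alpha^{\ast}e_w$ for which every $\alpha_j$, $j<k$, preserves both end points, and $\alpha$ is unique.

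\medskip

\noindent {\bf The map $P\to NA'$ is anodyne.}
Let $J_E\subset h_E$ consist of the $\alpha$ for which some $\alpha_j$, $j<k$, misses an end point. Give size $1$ to the letters which are old cells or blocks, and let the size of a word be the sum of the sizes of its letters. For $\alpha\in J_E$, the total value of $\alpha^{\ast}e_w$ is an old cell, a block, or a word of smaller size than $w$.

Let $F_m\subset NA'$ consist of $P$ and the elements whose total value is a word of size at most $m$. By Case 3, the precat $F_m$ is obtained from $F_{m-1}$ by a pushout along one copy of $J_E\to h_E$ for each word of size $m$. We have $F_1=P$ and $\bigcup_mF_m=NA'$. It remains to show that $J_E\to h_E$ is anodyne.

For an interval $I\subset [\ell ]$, let $U_I$ be the union of $\partial h_E$ and of the $\alpha$ such that $\alpha_i$ lands in $I$. Put $V_I=U_I\cap\Sp_E$. If $I$ is a point then $V_I=U_I$. Otherwise $V_I\to U_I$ is a pushout of the spine inclusion for the shape obtained from $E$ by replacing $\ell$ with the length of $I$. So it is anodyne by Lemma \ref{spine}. Since $\ell\geq 2$, we have
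$$
J_E=U_{[0,\ell -1]}\amalg_{U_{[1,\ell -1]}}U_{[1,\ell ]},\qquad
\Sp_E=V_{[0,\ell -1]}\amalg_{V_{[1,\ell -1]}}V_{[1,\ell ]}.
$$
By the gluing lemma, $\Sp_E\to J_E$ is anodyne. So is $\Sp_E\to h_E$, and therefore so is $J_E\to h_E$. This proves (b).
\eop

\numero{Partially defined compositions}

The same analysis lets us keep the Godement relation, and give up instead the requirement that all composites exist.

\begin{definition}
A {\em partial strict $n$-category} has the same data as a loose one, except that $a\ast_ib$ is defined only for some of the pairs with $t_ia=s_ib$. The axioms are read as follows.
\begin{itemize}
\item The rules for sources and targets are unchanged. In (L3), the right side is defined whenever the left side is.
\item The composites $s_ia\ast_ia$ and $a\ast_it_ia$ are always defined and equal to $a$.
\item If one of $(a\ast_ib)\ast_ic$ and $a\ast_i(b\ast_ic)$ is defined, then so is the other, and they are equal.
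\item The Godement relation holds whenever both sides are defined.
\end{itemize}
Morphisms preserve sources, targets and defined composites.
\end{definition}

The nerve is defined as before, with all the composites involved required to exist. It is a fully faithful functor, since $a\ast_ib=c$ holds exactly when there is a corresponding string in the nerve. We say that we have a {\em partial strict $(n,r)$-category with enough composites} if the nerve is $r$-admissible. Condition (M) now says that an array with composable layers can be moved to a composable array.

\begin{theorem}
\label{partial}
Theorem \ref{main} also holds for partial strict $(n,r)$-categories with enough composites.
\end{theorem}
{\em Proof:}
Suppose first that $n=\infty$. By Proposition \ref{realize}, the functors $|-|$ and $\Pi R$ between admissible precats and Segal $r$-categories are inverse up to the natural equivalences $|\Pi RC|\to RC\leftarrow C$ and $X\to\Pi R|X|$. Since $N$ is fully faithful, it suffices to give, functorially in an admissible $X$, a full morphism $Y\to X$ such that $Y$ is the nerve of a partial strict $\infty$-category.

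Construct $Y=\bigcup_kY^k$ in the category of precats, starting with $Y^{-1}=\emptyset$. For each shape $M$ of length $k$, each $b:\partial h_M\to Y^{k-1}$, and each $x\in X_M$ extending the image of $b$, attach a copy of $h_M$ along $b$ and send it to $x$. The map $Y\to X$ is full by (M) for $X$.

Let $A$ be the cellular loose $\infty$-category with the same generators. This makes sense inductively, because $Y^k\subset NA_k$ by Proposition \ref{key}(b). Let $D\subset A$ be the set of cells of $Y$. These are the objects and the blocks of all dimensions. The set $D$ is closed under sources, targets and factors. Declare a composite to be defined in $D$ when its value in $A$ belongs to $D$. Closure under factors gives the axiom of associativity, and the axioms on units and boundaries are clear.

Suppose that both sides of a Godement relation are defined in $D$, and let $k$ be the least integer such that its four cells are $k$-cells. If $k=0$ there is nothing to prove. Otherwise both sides are blocks of dimension $k$. Each has as its content the union of the contents of the four cells, so they are equal. Thus $D$ is a partial strict $\infty$-category. By Case 2 above, every element of $ND$ is a restriction of a generator. Hence $ND=Y$.

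For finite $n$ we use the truncation argument of \S 4, and need only define the compositions on $\tau D=D_n/\!\sim$, for any $D$ with enough composites. For $i<n$, define $[a]\ast_i[b]$ when some representatives are composable. The result is independent of the representatives by Lemma \ref{hocat}(b). By (M), such representatives exist exactly when the layers of the array $(a,b)$ are exact.

Suppose that one side of an associativity relation, or both sides of a Godement relation, are defined in $\tau D$. By the axioms in $D_{n-1}$, the corresponding array of $n$-cells has exact layers. By (M) it is represented by an exact array of $D$, so the relation holds in $\tau D$. The rest of the argument is unchanged.
\eop

\numero{Conclusion}

We return to the $3$-type of $S^2$. By Theorem \ref{main} it is the realization of a generically strict $3$-groupoid. As in \cite{S}, we may restrict to the cells lying over a single object and its identity. What remains is a groupoid with two strict monoidal structures $\ast_0$ and $\ast_1$ having the same unit $e$. Both operations are functorial, by (M) for the shapes $(2,1,2)$ and $(1,2,2)$. The Eckmann-Hilton argument uses the two arrays
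$$
\begin{pmatrix}a&e\\ e&b\end{pmatrix},\qquad\begin{pmatrix}e&a\\ b&e\end{pmatrix}.
$$
These need not be exact. Moving them to exact arrays gives isomorphisms
$$
a\ast_0b\cong a\ast_1b\cong b\ast_0a,
$$
which are independent of the choices by (M) for the shape $(2,2,2)$. This is the way Joyal and Street \cite{JS} extract a braiding from an interchange isomorphism. Here that isomorphism, and with it the Whitehead bracket, is determined by which quadruples of objects happen to satisfy the Godement relation.

It is essential that $\ast_0$ and $\ast_1$ be different operations.

\begin{proposition}
\label{sharp}
Let $n\geq 3$. Suppose that $A$ is either
\begin{itemize}
\item[(a)] a generically strict $n$-groupoid in which $a\ast_0b=(a\ast_0s_1b)\ast_1(t_1a\ast_0b)$ for all $\ast_0$-composable $a,b$; or
\item[(b)] a partial strict $n$-groupoid with enough composites in which, for every $2\times 2$ array, either side of the Godement relation is defined as soon as the other is.
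\end{itemize}
Then $\Re A$ does not have the $3$-type of $S^2$.
\end{proposition}
{\em Proof:}
Suppose that it does. Choose an object $x$, and let $B$ consist of the cells $a$ with $s_1a=t_1a=x$. It inherits (I) and (M). It is simply connected, and has the same $\pi_k$ as $A$ for $k\geq 2$. So $\Re B$ also has the $3$-type of $S^2$.

In both cases $\ast_0$ and $\ast_1$ coincide on $B$, including their domains. In case (b) this follows from the first array displayed above. Exchanging the first two variables therefore defines an automorphism of the diagonal $\Re B$. It carries the sphere defined by a $k$-cell, $k\geq 2$, to the same sphere with two coordinates of the cube exchanged. By Proposition \ref{realize}(a) it acts by $-1$ on both $\pi_2$ and $\pi_3$. But a self-map of the $3$-type of $S^2$ which acts by $d$ on $\pi_2$ acts by $d^2$ on $\pi_3\cong{\bf Z}$. This is a contradiction.
\eop

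The formula in (a) is the usual way of defining horizontal composition from whiskering in a Gray-category. So Theorem \ref{main} cannot be obtained, even for $n=3$, by using this formula and forgetting the interchangers in the theorem of \cite{GPS}.

Inverses in our groupoids are weak, as they are in \cite{KV}. We do not know whether Theorem \ref{main} remains true for $r=0$ when each category $(A,\ast_i)$ is required to be a groupoid. The proof of Proposition \ref{key} uses the fact that factors of old cells are old, and this fails once cancellation is allowed.

\end{document}
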